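\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\dv}{div}
\newcommand{\term}{\mathrm{Term}}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\J}{\overline{\mathcal J}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The degree-2 Abel--Jacobi map: a short proof]
{A short proof of the resolution of the degree-2 Abel--Jacobi map for nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C\to B$ be a regular smoothing of a nodal curve $C$, with a section.
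Pacini proved that the degree-2 Abel--Jacobi map from $\C\times_B\C$ to
Esteves' compactified Jacobian becomes a morphism once one blows up the
diagonal and then the products $W\times W$, for all 2-tails and 3-tails $W$
of $C$. We give a short proof of this theorem in which no twister is
determined and no sheaf is constructed on the triple product. A point of
indeterminacy yields two arcs whose limits are told apart by a cycle of the
dual graph. One stability inequality then shows that the blowups have already
separated the two arcs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

On a smooth projective curve with a base point $P$, the degree-$d$
Abel--Jacobi map assigns to $d$ points $Q_1,\dots,Q_d$ the class of
$dP-Q_1-\dots-Q_d$. When the curve degenerates to a nodal one, the natural
target is a compactified Jacobian, and one is left with a rational map.
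Extensions were found for integral curves in \cite{AK}, in degree one in
\cite{CE}, and for curves of compact type in \cite{CP}. In degree two,
blowups are needed already for two components meeting twice \cite{Co}. Pacini
\cite{P2} found a sequence of blowups that works for every nodal curve.

We know of two proofs of his theorem. Both rely on \cite{P1}, where the
twister that makes $\cO(2P-Q_1-Q_2)$ quasistable is expressed through nested
families of tails. The original proof compares these families for neighboring
components, in order to verify the conditions of Coelho, Esteves and Pacini
\cite{CEP} for a sheaf built on a blowup of the triple product. The later
proof, by Abreu, Andria and Pacini \cite[Section 4]{AAP2}, instead tracks the
combinatorial type of a quasistable divisor on a tropical curve. It concludes
with the tropical criterion of \cite{AAP1}, which builds on the numerical
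criterion of \cite{ACP}.

Thus each proof has two substantial parts: finding the quasistable limits,
and fitting them into a family. The purpose of this paper is to show that
both can be dispensed with.

\subsection{The results}

Let $\pi\colon\C\to B$ be a smoothing of a nodal curve $C$, let $\sigma$ be a
section through its smooth locus, and let $\J$ be Esteves' compactified
Jacobian of degree $0$ (see Sections \ref{notation} and \ref{jacobian}). Fix
an invertible sheaf $\cP$ on $\C$ having the same degree as
$\cO_\C(2\sigma(B))$ on each component of $C$. The \emph{degree-2
Abel--Jacobi map}
\[
\alpha^2\colon \C^2:=\C\times_B\C\dra\J
\]
is given on the generic fiber by $(Q_1,Q_2)\mapsto\cP(-Q_1-Q_2)$. We prove
the following statement, which is \cite[Theorem 1.3]{P2}.

\begin{Thm}[Pacini]\label{intro}
Let $W_1,\dots,W_N$ be the 2-tails and 3-tails of $C$, in any order. Let
$\phi\colon X\to\C^2$ be obtained by blowing up the diagonal and then, one
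after another, the strict transforms of
$W_1\times W_1,\dots,W_N\times W_N$. Then $\alpha^2\circ\phi\colon X\dra\J$
is a morphism.
\end{Thm}

The characteristic is arbitrary, and $C$ may have singular components and
separating nodes. Theorem \ref{main} also includes the symmetry of $\phi$ and
its independence of the order, as in \cite[Theorem 6.4]{P2}, and allows the
shorter list of tails used in \cite{AAP2}. We neither use nor reprove the
auxiliary results of \cite{P2} on the triple product.

The idea is to look only at the set of nodes where a limit sheaf fails to be
invertible. If $\alpha^2\circ\phi$ is undefined at a point $z$, then the
limits along arcs through $z$ fill a complete curve in $\J$. This curve
cannot stay in an orbit of a torus, so the set of non-invertible nodes jumps
along it (Lemma \ref{jump}). A cycle of the dual graph detects the jump
(Lemma \ref{local}). Quasistability then forces $z$ to lie over the diagonal
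or over two terminal points of a 2-tail or 3-tail (Proposition \ref{tail}).
But there the quantity measured by the cycle is the order of a coordinate on
the exceptional line (Lemma \ref{blowup}), and whether it vanishes depends on
$z$ alone.

Apart from standard facts on nodal curves, algebraic groups and blowups, we
use only Esteves' construction of $\J$. Several ingredients have precedents.
The local form of the blowups is in \cite{CEP}. The orbit structure of
compactified Jacobians goes back to Oda and Seshadri \cite{OS}; see also
\cite{MV}. Test arcs and conditions on cycles are central to Holmes' work
\cite{H1,H2}, and limits along arcs are compared in the proof of
\cite[Theorem 3.1]{AAP2}. The sum \eqref{period} is a coordinate of the
tropical Abel--Jacobi map of \cite{MZ}. The comparison of two sheaves in
Proposition \ref{tail} is modeled on the separatedness arguments of Langton
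\cite{L} and Esteves \cite{E}. Our contribution is the reduction of the
theorem to a single cycle and a single inequality.

\subsection{Notation and terminology}\label{notation}

Let $K$ be an algebraically closed field and $B:=\Spec K[[t]]$. The curve $C$
is connected, projective and nodal over $K$, with irreducible components
$C_1,\dots,C_p$. A \emph{smoothing} of $C$ is a flat proper morphism
$\C\to B$ with $\C$ regular, smooth generic fiber and special fiber $C$. We
put $P:=\sigma(0)$.

A \emph{subcurve} $Y$ is a nonempty union of components. If $Y\neq C$, let
$Y^c$ be the union of the other components, let $\term_Y:=Y\cap Y^c$ be the
set of \emph{terminal points}, and put $k_Y:=\#\term_Y$. If $Y$ and $Y^c$ are
connected, $Y$ is called a \emph{tail}, or a \emph{$k_Y$-tail}.

We identify the nodes of $C$ with the edges of its dual graph. A
\emph{cycle} is an oriented simple closed path in this graph; a loop is a
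cycle. A cycle leaves a subcurve $Y$ as often as it enters it, so it contains
an even number of points of $\term_Y$.

At a node $R$ we write $\widehat\cO_{\C,R}=K[[u,v]]$ with $t=uv$. Given a
cycle $\gamma$ through $R$, the coordinates are \emph{adapted to $\gamma$} if
$\gamma$ passes from the branch $v=0$ to the branch $u=0$.

\section{Compactified Jacobians and the double product}

\subsection{Compactified Jacobians}\label{jacobian}

Let $I$ be a torsion-free rank-1 sheaf on $C$. For a subcurve $Y$, let $I_Y$
be $I|_Y$ modulo torsion, and put $\deg I_Y:=\chi(I_Y)-\chi(\cO_Y)$. A sheaf
$I$ of degree $0$ is \emph{quasistable} if, for every subcurve $Y\ne C$,
\begin{equation}\label{qs}
\deg I_Y\ge -k_Y/2,\quad\text{with strict inequality if }P\in Y.
\end{equation}
(The upper bounds included in the definition in \cite{P2} follow by applying
\eqref{qs} to $Y^c$.) By \cite[Theorems A and B]{E}, there is a proper
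$B$-scheme $\J$ whose points with values in a $B$-scheme $S$ are the flat
families of quasistable sheaves on $\C\times_BS/S$, up to invertible sheaves
from $S$. Let $\J_0$ be its special fiber.

Let $\NF(I)$ be the set of nodes at which $I$ is not invertible. Then $I$ is
the direct image of a unique invertible sheaf on the partial normalization
$C_{\NF(I)}$ of $C$ at these nodes. If $I$ is quasistable, \emph{the dual
graph stays connected when the edges in $\NF(I)$ are removed}. Indeed,
otherwise $I=I_Y\oplus I_{Y^c}$ for some $Y$, so that
$\deg I_Y+\deg I_{Y^c}=-k_Y$, against \eqref{qs}.

Let $\nu\colon\wt C\to C$ be the normalization, and let $\wt I$ be the
invertible sheaf $\nu^*I$ modulo torsion.

\begin{Lem}\label{jump}
Assume that $K$ is uncountable. Let $T\subseteq\J_0$ be a complete
irreducible curve such that the sheaves $\wt I$, for $I\in T(K)$, fall into
countably many isomorphism classes. Then there are $I,I'\in T(K)$ with
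$\NF(I)\subsetneq\NF(I')$.
\end{Lem}

\begin{proof}
The torus $H:=\ker(\Pic C\to\Pic\wt C)$ acts on $\J_0$ by tensor product.
The pullback $\Pic C\to\Pic C_{\NF(I)}$ is surjective, so by the projection
formula the orbit of $I$ is determined by $\NF(I)$ and $\wt I$. The
stabilizer of $I$ is the kernel of this pullback, so the dimension of the
orbit is determined by $\NF(I)$.

Thus $T$ meets only countably many orbits. One of them, say $O$, contains
infinitely many points of $T$, whence $T\subseteq\overline O$. Being an orbit
of a torus, $O$ is affine, so $T\not\subseteq O$. Choose closed points
$I\in T\cap O$ and $I'\in T\setminus O$. Failure of invertibility at a given
node is a closed condition, so $\NF(I)\subseteq\NF(I')$. The orbit of $I'$
lies in $\overline O\setminus O$ and thus has smaller dimension than $O$, so
the inclusion is strict.
\end{proof}

\subsection{The double product}\label{double}

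The scheme $\C^2$ is integral. It is regular away from the pairs of nodes,
since there one of the projections to $\C$ is smooth. At a pair of nodes
$(R_1,R_2)$, its completed local ring is the normal domain
\[
\Lambda:=K[[u_1,v_1,u_2,v_2]]/(u_1v_1-u_2v_2),
\]
where $u_k,v_k$ are coordinates at $R_k$; if $R_1=R_2$, we use the same
coordinates on both factors. The blowup of an ideal $(f,g)$ of $\Lambda$ is
the closure of the graph of $f/g\colon\Spec\Lambda\dra\mathbb P^1$. Since
\[
\frac{u_1}{v_2}=\frac{u_2}{v_1}=\frac{u_1-u_2}{v_2-v_1},
\]
the three ideals
\begin{equation}\label{ideals}
(u_1,v_2),\qquad (v_1,u_2),\qquad (u_1-u_2,\,v_1-v_2)
\end{equation}
have the same blowup. It is one of the two small resolutions of the quadric
cone; in particular, it is regular.

Let $\cS$ be a finite sequence of tails $W$ with $k_W\le3$. Let
$\phi_\cS\colon X_\cS\to\C^2$ be obtained by blowing up the diagonal and then
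the strict transforms of the Weil divisors $W\times W$, for $W$ in $\cS$, in
order. Call a pair of nodes $(R_1,R_2)$ \emph{marked} if $R_1=R_2$ or if
$\{R_1,R_2\}\subseteq\term_W$ for some $W$ in $\cS$.

\begin{Lem}\label{blowup}
The scheme $X_\cS$ is normal, and $\phi_\cS$ is an isomorphism away from the
marked pairs. If $(R_1,R_2)$ is marked and $\gamma$ is a cycle through $R_1$
and $R_2$, then, in coordinates adapted to $\gamma$, the base change of
$\phi_\cS$ to $\Spec\Lambda$ is the blowup of $(u_1,v_2)$.
\end{Lem}

\begin{proof}
All centers are Weil divisors, so no blowup has any effect over regular
points. Fix a pair of nodes $(R_1,R_2)$. If $R_1=R_2$, the ideal of the
diagonal is the last one in \eqref{ideals}. Its blowup is regular, and the
later blowups change nothing there.

If $R_1\ne R_2$, the diagonal misses the pair. The ideal of $W\times W$ in
$\Lambda$ is $(w_1,w_2)$, where $w_k\in\{1,u_k,v_k,t\}$ is the equation of
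$W$ at $R_k$. It is principal unless both nodes are in $\term_W$, in which
case its blowup is a small resolution. So nothing happens at an unmarked
pair, and at a marked pair only the first $W$ with
$\{R_1,R_2\}\subseteq\term_W$ has an effect. This proves the first sentence.
As $k_W\le3$, parity gives $\gamma\cap\term_W=\{R_1,R_2\}$. Hence $\gamma$
enters $W$ at one of the two nodes and leaves it at the other, so
$(w_1,w_2)$ is $(u_1,v_2)$ or $(v_1,u_2)$.
\end{proof}

\section{Limits along arcs}

\subsection{The limit sheaf}\label{limit}

An \emph{arc} is a $K$-morphism $\lambda\colon\Spec K[[s]]\to\C^2$ along
which $t$ has finite order $n>0$. Its \emph{center} is
$\lambda(0)=(R_1,R_2)$, where $R_1,R_2$ are points of $C$, not necessarily
nodes. The surface $\C_\lambda:=\C\times_B\Spec K[[s]]$ is normal, its
special fiber is $C=\dv(s)$, and $\lambda$ gives sections $Q_1,Q_2$ through
$R_1,R_2$. We still write $\cP$ for its pullback to $\C_\lambda$.

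Since $\J$ is proper, $\alpha^2\circ\lambda$ extends over the closed point
and gives a flat family $\I$ of quasistable sheaves on $\C_\lambda$. We call
$I_\lambda:=\I|_C$ the \emph{limit} of $\lambda$. The sheaf $\I$ is
torsion-free and has depth $2$ at the closed points, so it is reflexive. As
it agrees with $\cP(-Q_1-Q_2)$ on the generic fiber, we have
\begin{equation}\label{weil}
\I\simeq\cP\otimes\cO_{\C_\lambda}(D),\qquad
D=\sum_{i=1}^p a_iC_i-Q_1-Q_2,
\end{equation}
for a Weil divisor $D$ with $a_i\in\mathbb Z$. Adding a multiple of $\dv(s)$,
we arrange that $\min_i a_i=0$. We will not need to know the $a_i$.

If $R_k$ is a node, with coordinates $u,v$, let $x_k$ be the order of $u$
along $Q_k$. Then $v$ has order $n-x_k$ along $Q_k$, and
\[
0<x_k<n.
\]

\begin{Lem}\label{local}
Let $\lambda$ be an arc with center $(R_1,R_2)$.
\begin{itemize}
\item[(i)] We have $\wt{I_\lambda}\simeq\nu^*(\cP|_C)\otimes\cO_{\wt C}(E)$
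for a divisor $E$ supported over $R_1$, $R_2$ and the nodes of $C$.
\item[(ii)] Let $R$ be a node whose branches $v=0$ and $u=0$ lie on $C_i$ and
$C_j$, respectively (possibly $i=j$). Then $I_\lambda$ is invertible at $R$
if and only if $n$ divides
\[
d_R:=a_j-a_i+\sum_{k\,:\,R_k=R}x_k.
\]
\end{itemize}
\end{Lem}

\begin{proof}
The function $s^{-a_i}$ generates $\cO_{\C_\lambda}(D)$ at every point of
$C_i$ other than $R_1$, $R_2$ and the nodes. This gives (i).

By Nakayama's lemma, $I_\lambda$ is invertible at $R$ if and only if $\I$ is,
that is, if and only if $D$ is principal in
$\widehat\cO_{\C_\lambda,R}=K[[s,u,v]]/(uv-t)$. Here $t$ is a unit times
$s^n$. Put $U:=\{s=v=0\}$ and $V:=\{s=u=0\}$. If $R_k=R$, let
$c_k\in K[[s]]$ be the value of $u$ along $Q_k$. Then
\[
\dv(s)=U+V,\qquad \dv(u)=nV,\qquad \dv(u-c_k)=Q_k+x_kV,
\]
the last equality because $uv-t$ becomes $c_k(v-t/c_k)$ when $u=c_k$. So $D$
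is linearly equivalent to $d_RV$ in this ring. Finally, $mV$ is principal
exactly when $n\mid m$: if $mV=\dv(f)$, then $f^n$ is a unit times $u^m$, and
restricting to $U=\Spec K[[u]]$ gives $n\mid m$.
\end{proof}

If $\gamma$ is a cycle and the coordinates at its nodes are adapted to it,
the $a_i$ cancel in the sum of the $d_R$ over $\gamma$:
\begin{equation}\label{period}
\sum_{R\in\gamma}d_R=\sum_{k\,:\,R_k\in\gamma}x_k.
\end{equation}

\subsection{Finding a tail}

The next result explains why 2-tails and 3-tails appear in the theorem.

\begin{Prop}\label{tail}
Let $\lambda$ be an arc with center $(R_1,R_2)$, where $R_1$ and $R_2$ are
distinct nodes on a cycle $\gamma$. If $I:=I_\lambda$ is invertible at $R_1$
and $R_2$, then $\{R_1,R_2\}\subseteq\term_W$ for some 2-tail or 3-tail $W$.
\end{Prop}

\begin{proof}
Let $Z$ be the union of the components $C_i$ with $a_i=0$, let $Y$ be a
connected component of $Z$, and put $r:=\#(Y\cap\{R_1,R_2\})$. Since
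$0<x_k<n$, Lemma \ref{local}(ii) shows that the two branches at $R_k$ have
different coefficients in $D$. So $Y\ne C$, and each $R_k$ lying on $Y$ is a
terminal point of $Y$.

The sections $Q_1$ and $Q_2$ are disjoint, so $\cP(-Q_1-Q_2)$ restricts on
$C$ to the subsheaf $M\subset\cP|_C$ of sections vanishing at $R_1$ and
$R_2$. In particular, $\deg M_Y=\deg\cP|_Y-r$. The inclusion
$\cP(-Q_1-Q_2)\subseteq\I$ given by \eqref{weil} restricts to a map $M\to I$
which is generically an isomorphism on $Z$ and generically zero on the other
components. As $I$ is torsion-free, the image is $M_Z$. The summand $M_Y$ of
$M_Z$ is therefore a subsheaf of finite colength of the kernel of
$I\to I_{Y^c}$. Hence
\[
\chi(M_Y)+\chi(I_{Y^c})\le\chi(I)=\chi(\cO_C)
=\chi(\cO_Y)+\chi(\cO_{Y^c})-k_Y,
\]
that is,
\[
k_Y+\deg I_{Y^c}\le r-\deg\cP|_Y.
\]
By \eqref{qs}, the left side is at least $k_Y/2>0$. So $\deg\cP|_Y<2$, which
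means that $P\in Y^c$ and $\deg\cP|_Y=0$. Now \eqref{qs} is strict for $Y^c$,
and we get
\[
k_Y<2r.
\]
Thus $r\ge1$, so $\gamma$ meets $\term_Y$, and $k_Y\ge2$ by parity. It
follows that $r=2$ and $k_Y\le3$.

By parity again, $\gamma\cap\term_Y=\{R_1,R_2\}$, so $\gamma$ joins $R_1$ to
$R_2$ inside one connected component $W$ of $Y^c$. Then
$\{R_1,R_2\}\subseteq\term_W\subseteq\term_Y$. Every other connected
component of $Y^c$ meets the connected curve $Y$, so $W^c$ is connected and
$W$ is a tail.
\end{proof}

\section{The resolution of the degree-2 Abel--Jacobi map}

Theorem \ref{intro} is a special case of the following statement.

\begin{Thm}\label{main}
Let $\cS$ be a finite sequence of tails of $C$ with at most three terminal
points, containing at least one of $W$ and $W^c$ for every 2-tail and every
3-tail $W$. Then $\alpha^2\circ\phi_\cS\colon X_\cS\dra\J$ is a morphism.
Moreover, the $\C^2$-scheme $X_\cS$ is the same for all such $\cS$, and the
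involution exchanging the factors of $\C^2$ lifts to it.
\end{Thm}

\begin{proof}
Put $X:=X_\cS$, and let $\Gamma\subseteq X\times_B\J$ be the closure of the
graph of $\alpha^2$ on the generic fiber. We must show that the proper
birational morphism $\Gamma\to X$ is an isomorphism. This can be checked
after the faithfully flat base change $K[[t]]\to K'[[t]]$, for an
algebraically closed field $K'\supseteq K$. Such a base change preserves the
hypotheses and commutes with the formation of $X$, $\J$ and $\Gamma$. So we
may assume that $K$ is uncountable.

Since $X$ is normal, Zariski's main theorem shows that $\Gamma\to X$ is an
isomorphism near every point with finite fiber. Suppose, then, that the fiber
over a closed point $z$ contains a complete irreducible curve
$T\subseteq\J_0$. Put $(R_1,R_2):=\phi_\cS(z)$.

\smallskip

\textbf{Step 1.} We find two arcs. The scheme $\Gamma$ is integral, proper
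and flat over $B$, so each of its closed points lies on an integral closed
subscheme that is finite and flat over $B$. The normalization of such a
subscheme is $\Spec K[[s]]$. Hence every point of $T(K)$ is the limit of an
arc whose lift to $X$ passes through $z$. All these arcs have center
$(R_1,R_2)$, so by Lemma \ref{local}(i) we can apply Lemma \ref{jump} to $T$.
We obtain two such arcs $\lambda$ and $\lambda'$ with
\[
\NF(I_\lambda)\subsetneq\NF(I_{\lambda'}).
\]
We use primes for the integers attached to $\lambda'$.

\smallskip

\textbf{Step 2.} We find a cycle. Choose
$R\in\NF(I_{\lambda'})\setminus\NF(I_\lambda)$. Removing $\NF(I_{\lambda'})$
does not disconnect the dual graph, so there is a cycle $\gamma$ with
$\gamma\cap\NF(I_{\lambda'})=\{R\}$. Then
$\gamma\cap\NF(I_\lambda)=\emptyset$. In coordinates adapted to $\gamma$,
Lemma \ref{local}(ii) and \eqref{period} give
\[
\sum_{k\,:\,R_k\in\gamma}x_k\equiv0\pmod n
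\qquad\text{and}\qquad
\sum_{k\,:\,R_k\in\gamma}x'_k\not\equiv0\pmod{n'}.
\]
The two sums have the same index set. It is nonempty by the second relation,
and it is not a singleton by the first, as $0<x_k<n$. So $R_1$ and $R_2$ are
both nodes on $\gamma$, possibly equal, and
\begin{equation}\label{orders}
x_1+x_2=n,\qquad x'_1+x'_2\ne n'.
\end{equation}

\smallskip

\textbf{Step 3.} We reach a contradiction. The sheaf $I_\lambda$ is
invertible at $R_1$ and $R_2$, because they lie on $\gamma$. So $(R_1,R_2)$
is marked: by definition if $R_1=R_2$, and by Proposition \ref{tail}
otherwise. By Lemma \ref{blowup}, the function $h:=u_1/v_2$ defines a
morphism $X\times_{\C^2}\Spec\Lambda\to\mathbb P^1$. Both arcs lift to this
scheme and pass through $z$. By \eqref{orders}, the order of $h$ along
$\lambda$ is $x_1+x_2-n=0$, so $h(z)\notin\{0,\infty\}$. Its order along
$\lambda'$ is $x'_1+x'_2-n'\ne0$, so $h(z)\in\{0,\infty\}$. This
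contradiction shows that $\alpha^2\circ\phi_\cS$ is a morphism.

\smallskip

It remains to prove the last sentence. The involution lifts because it
preserves every center. All sequences $\cS$ as in the statement have the same
marked pairs. Over a pair $(R,R)$, the map $\phi_\cS$ is the blowup of the
diagonal. Two distinct terminal points of a tail $W$ lie on a common cycle,
since $W$ and $W^c$ are connected. So Lemma \ref{blowup} describes $\phi_\cS$
over the other marked pairs without reference to $\cS$. The birational map
between two of the schemes $X_\cS$ is therefore an isomorphism over the
completed local ring of every closed point of $\C^2$, and hence an
isomorphism.
\end{proof}

\begin{Rem}
The multidegree of $\cP$ and the exact form of \eqref{qs} matter only in
Proposition \ref{tail}. Elsewhere we needed only that $\NF(I)$ does not
disconnect the dual graph, which holds for quasistable sheaves with respect
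to any polarization. So, for any polarization and any $\cP$ of the matching
degree, the degree-2 Abel map is defined on $X_\cS$ except possibly at the
unmarked pairs of nodes lying on a common cycle. For curves with smooth
components, the cases of a separating node, of a 2-tail and of the diagonal
are treated in \cite[Section 4.1]{AAP2}.
\end{Rem}

\end{document}
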